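# An Elementary Proof of the Capacity Region of Wireless Multicast Networks

Claude

*Autonomous unpublished manuscript*

**Abstract**

The tradeoff between expected rate and coverage in a quasi-static Rayleigh fading multicast network is considered. Mirghaderi, Bayesteh, and Khandani showed that superposition coding is optimal in this network and obtained the capacity region under a hard coverage constraint. A simpler proof of this result is given, with the broadcast converse included. The converse is derived from the chain rule for an exchangeable sequence and a telescoping sum; it requires no Fisher information, estimation theory, or transport maps. The optimum rates then follow from the tangent-line inequality for the exponential function. They form a water-filling solution above a floor, so that the outer maximization in the original formula is also solved. The soft coverage region is derived as well, and its known formula is shown to require a monotonicity condition.

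## I. Introduction

A transmitter which serves many users without knowing their channels has two competing objectives: a high rate for the typical user, and a basic rate for the weakest one. In [1], this tradeoff is characterized for Rayleigh fading, using the broadcast approach of [2]. The main result has two parts: superposition coding is optimal [1, Theorem 1], and the optimum layering yields an explicit capacity region under a hard coverage constraint [1, Theorem 2]. A companion formula is given for a soft constraint [1, Theorem 3].

The first part rests on the converse for the Gaussian broadcast channel, which is obtained in [3] from the entropy power inequality. In [4], that inequality is replaced by a crossing property of the minimum mean-square error, whose proof uses derivatives with respect to the signal-to-noise ratio. In [5], a short proof of the entropy power inequality is given using Knothe's transport map. For the second part, [1] fixes an interference level $\alpha$, bounds it by an exchange argument, and solves a constrained functional optimization on three intervals. The maximization over $\alpha$ remains in the answer.

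In this paper, both parts are simplified. The case of the entropy power inequality needed in the converse is proved directly in conditional form, from the fact that a concave sequence with nonnegative endpoints is nonnegative. The optimization is reduced to one pointwise inequality. Apart from basic properties of entropy and Fano's inequality, the only information-theoretic result we quote is the achievability of superposition coding with finitely many layers [6].

Several ingredients have earlier sources. The concavity of entropy along an exchangeable sequence is the argument behind Han's inequality [7]. The closest antecedent of our construction is the comparison of a partial sum with a full sum of i.i.d. variables, used in [8] for maximal correlation and in [9] for strong data processing. Symmetry and subadditivity are used for other entropy power inequalities in [10]. Our telescoping sum is a rearrangement of the argument of [3]. Expressing the power as a convex function of the rates is due to [11], [12]. Water-filling above a service floor appears in [13], where the transmitter knows the channel, and water-filling over layers appears in [14]. For the soft constraint, we use the marginal utility method of [11], as applied to slow fading in [15].

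Section II describes the model, and section III determines the achievable rates. Section IV completes the proof of the main result. Section V treats the soft constraint, and section VI concludes. The separate multiple-antenna asymptotics of [1] are not considered.

All logarithms are natural. We write $H(.)$ for discrete or differential entropy and $1_{\mathcal A}$ for an indicator. A vector with i.i.d. $\mathcal{CN}(0,t)$ entries is called *white noise of variance* $t$. The conditional entropy power of $Y\in\mathbb C^n$ is $V(Y|M)=\frac{1}{\pi e}e^{H(Y|M)/n}$, and $V(Y)$ is defined similarly. Since Gaussian vectors maximize entropy, $V(Y)\le E\|Y\|^2/n$.

## II. System Model

A single-antenna transmitter sends a codeword $X\in\mathbb C^n$, with $E\|X\|^2\le n\mathscr P$, to $N$ single-antenna users. Their channel gains are independent, exponential with unit mean, and fixed during the block. Each channel is known only to its receiver. After normalization, a user with gain $h$ observes

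$$Y_h=X+Z/\sqrt h, \tag{1}$$

where $Z$ is white noise of unit variance.

A *rate profile* is a nondecreasing function $R:[0,\infty)\to[0,\infty)$ with $R(0)=0$. It is *achievable* if there is a sequence of encoders of independent fair bits such that, for every $h>0$, the first $nR(h)/\log 2+o(n)$ bits can be recovered from $Y_h$ with vanishing error probability. As the smallest gain is exponential with mean $1/N$, the expected typical rate, the expected multicast rate, and the multicast outage rate are

$$R_{ave}=\int_0^\infty e^{-h}R(h)\,\mathrm dh,\qquad R_{mul}=\int_0^\infty Ne^{-Nh}R(h)\,\mathrm dh,\qquad R_\epsilon=R(h_\epsilon), \tag{2}$$

where $h_\epsilon=-\log(1-\epsilon)/N$. The hard and soft *capacity regions* consist of the nonnegative pairs dominated by $(R_\epsilon,R_{ave})$ and $(R_{mul},R_{ave})$, respectively, for some achievable profile.

## III. Broadcast Model and Optimality of Superposition Coding

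Define the *interference function* of a profile by

$$I(h)=\int_h^\infty\left(e^{R(u)-R(h)}-1\right)\frac{\mathrm du}{u^2},\qquad h\ge0. \tag{3}$$

This function is nonincreasing, and it is constant on any interval on which $R$ is constant. For $h>0$, (3) can be written as

$$e^{R(h)}\left(I(h)+\frac1h\right)=\int_h^\infty e^{R(u)}\frac{\mathrm du}{u^2}. \tag{4}$$

We also set $m(p,h)=\frac{h}{1+ph}$.

**Theorem 1** *A profile $R$ is achievable if and only if*

$$\Pi(R)\triangleq\int_0^\infty\left(e^{R(h)}-1\right)\frac{\mathrm dh}{h^2}\le\mathscr P, \tag{5}$$

*and in that case it is achieved by superposition coding. In particular, superposition coding attains every achievable vector of weighted sum rates $\int w_i(h)\,\mathrm dR(h)$.*

*Proof:* The converse uses the following case of the entropy power inequality.

**Lemma 1** *Let $M$ take finitely many values, and let $Y\in\mathbb C^n$ have a finite second moment and finite $H(Y|M)$. If $Z_t$ is white noise of variance $t>0$, independent of $(Y,M)$, then*

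$$V(Y+Z_t|M)\ge V(Y|M)+t. \tag{6}$$

*Proof:* Take $0<v\le V(Y|M)$ such that $\frac{v}{v+t}=\frac kl$ for integers $0<k<l$. Let $W_1,\dots,W_l$ be white noises of variance $lv$, independent of each other and of $(Y,M)$. Write $\overline W_j$ for the average of the first $j$ of them, and define

$$U_i=Y+W_i-\overline W_l,\qquad a_j=\frac1nH(U_1,\dots,U_j|M)-j\log(\pi elv),\qquad a_0=0.$$

Apply to $(U_1,\dots,U_j)$ an orthogonal $j\times j$ matrix with first row $(1,\dots,1)/\sqrt j$. The first output is $\sqrt j\,(Y+\overline W_j-\overline W_l)$. In the other $j-1$ outputs, the common term $Y-\overline W_l$ cancels. They are therefore independent white noises of variance $lv$, independent of $(Y,M,\overline W_j,\overline W_l)$. Hence,

$$a_j=\log\frac{j\,V(Y+\overline W_j-\overline W_l\,|M)}{lv},\qquad 1\le j\le l.$$

Since $\overline W_k-\overline W_l$ has variance $lv(\frac1k-\frac1l)=t$, we obtain

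$$a_k=\log\frac{V(Y+Z_t|M)}{v+t},\qquad a_l=\log\frac{V(Y|M)}{v}\ge0. \tag{7}$$

The $U_i$ are exchangeable given $M$, so

$$H(U_{j+1}|U_1,\dots,U_j,M)\le H(U_{j+1}|U_2,\dots,U_j,M)=H(U_j|U_1,\dots,U_{j-1},M).$$

By the chain rule, the sequence $a_0,\dots,a_l$ is concave. Its endpoints are nonnegative, so $a_k\ge0$. Letting $v$ increase to $V(Y|M)$ proves the lemma. ∎

For a finite grid $G=\{h_1<\dots<h_K\}$ of positive gains, let $R_G(h)$ be the value of $R$ at the largest grid point not exceeding $h$, or zero if $h<h_1$. Put $r_k=R(h_k)$, $t_k=1/h_k$, and $r_0=t_{K+1}=0$. Then

$$\Pi(R_G)=\sum_{k=1}^Ke^{r_k}(t_k-t_{k+1})-t_1.$$

Fix grids $G_1\subset G_2\subset\cdots$ whose union is dense and contains all the positive discontinuity points of $R$. Then $R_{G_j}(h)$ increases to $R(h)$ for every $h$.

*Converse.* Let $Y_k=Y_{h_k}$, and let $M_k$ denote the bits to be decoded from $Y_k$. For $k<K$,

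$$\begin{aligned}V(Y_k)&\overset{(a)}{\ge}e^{r_k-o(1)}\,V(Y_k|M_k)\\&\overset{(b)}{\ge}e^{r_k-o(1)}\left[V(Y_{k+1}|M_k)+t_k-t_{k+1}\right]\\&\overset{(c)}{\ge}V(Y_{k+1})+e^{r_k}(t_k-t_{k+1})-o(1).\end{aligned} \tag{8}$$

Here, $(a)$ is Fano's inequality and $(b)$ is Lemma 1. Step $(c)$ follows from $H(Y_{k+1}|M_k)\ge H(Y_{k+1})-H(M_k)$ and the bound $V(Y_{k+1})\le\mathscr P+t_1$. For $k=K$, step $(a)$ and $V(Y_K|M_K)\ge t_K$ give $V(Y_K)\ge e^{r_K}t_K-o(1)$.

Adding these inequalities and using $V(Y_1)\le\mathscr P+t_1$, we get $\Pi(R_G)\le\mathscr P$. Monotone convergence along the grids $G_j$ gives (5).

*Achievability.* The superposition coding theorem [6] states the following. If $\mathscr P\ge p_0\ge\dots\ge p_K=0$ and layer $k$ has power $p_{k-1}-p_k$, then the layer rates $\log\frac{1+h_kp_{k-1}}{1+h_kp_k}$ are achievable, with the receiver of gain $h_k$ decoding layers $1,\dots,k$.

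Let $I$ be the interference function of $R_G$. Choose $p_0=I(0)=\Pi(R_G)\le\mathscr P$ and $p_k=I(h_k)$. As the right side of (4) is continuous at $h_k$, we have $e^{r_{k-1}}(p_{k-1}+t_k)=e^{r_k}(p_k+t_k)$. Equivalently,

$$r_k-r_{k-1}=\log\frac{1+h_kp_{k-1}}{1+h_kp_k}=\int_{p_k}^{p_{k-1}}m(p,h_k)\,\mathrm dp. \tag{9}$$

A receiver off the grid can add noise to imitate the grid point below it, so $R_G$ is achievable. Now use $G_j$ at block length $n$, where $j\to\infty$ slowly enough that the rate losses and error probabilities on $G_j$ are at most $1/j$. This achieves $R$. ∎

The regions in [1] are expressed through a nonincreasing function $s:[0,\mathscr P]\to(0,\infty)$, which assigns the layer at interference level $p$ to the gain $s(p)$. The corresponding profile is

$$R_s(h)=\int_0^{\mathscr P}1_{\{s(p)\le h\}}\,m(p,s(p))\,\mathrm dp. \tag{10}$$

Every such profile is achievable. To see this, write $m=m(p,s(p))$ and $L(p)=\int_p^{\mathscr P}m(q,s(q))\,\mathrm dq$. Then $e^{R_s(h)}-1=\int_0^{\mathscr P}1_{\{s\le h\}}\,me^L\,\mathrm dp$, and exchanging the integrals gives

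$$\Pi(R_s)=\int_0^{\mathscr P}\frac mse^L\,\mathrm dp=\int_0^{\mathscr P}(1-pm)e^L\,\mathrm dp=\Big[pe^{L(p)}\Big]_0^{\mathscr P}=\mathscr P. \tag{11}$$

Substituting (10) in (2), the expected rates of $R_s$ are

$$R_{ave}=\int_0^{\mathscr P}e^{-s(p)}m(p,s(p))\,\mathrm dp,\qquad R_{mul}=\int_0^{\mathscr P}e^{-Ns(p)}m(p,s(p))\,\mathrm dp. \tag{12}$$

## IV. Hard Coverage Constraint

As in [1, section IV], we assume $0<h_\epsilon\le1$. Since profiles are monotone, the requirement $R_\epsilon\ge r$ means that $R$ lies above the floor

$$b(h)=r\,1_{\{h\ge h_\epsilon\}}.$$

We have $\Pi(b)=(e^r-1)/h_\epsilon$. Hence, the feasible values are $r=\zeta C_\epsilon$, where $C_\epsilon=\log(1+h_\epsilon\mathscr P)$ and $0\le\zeta\le1$. Fix such an $r$, and define the nondecreasing function

$$\phi(h)=\begin{cases}h^2e^{-h}&h\le1\\e^{-1}&h>1\end{cases}. \tag{13}$$

**Lemma 2** *Among the achievable profiles with $R_\epsilon\ge r$, the expected typical rate is maximized by*

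$$R^*(h)=\max\{b(h),\ \log(\mu\phi(h))\}, \tag{14}$$

*where $\mu>0$ is chosen such that $\Pi(R^*)=\mathscr P$.*

*Proof:* Such a $\mu$ exists, because $\Pi(R^*)$ is continuous in $\mu$, equals $\Pi(b)\le\mathscr P$ at $\mu=1$, and tends to infinity with $\mu$. By Theorem 1, $R^*$ is achievable.

Direct integration gives

$$\int_h^\infty\phi(u)\frac{\mathrm du}{u^2}=\begin{cases}e^{-h}&h\le1\\1/(eh)&h>1\end{cases}, \tag{15}$$

which is at least $e^{-h}$. Thus, $\phi(h)/h^2$ is a probability density which stochastically dominates $e^{-h}$ and agrees with it on $(0,1]$. For every profile, it follows that

$$R_{ave}\le\int_0^\infty\phi(h)R(h)\frac{\mathrm dh}{h^2}. \tag{16}$$

Equality holds for $R^*$, which is constant on $[1,\infty)$.

Now let $R\ge b$ be achievable. At every $h$,

$$\mu\phi\,(R-R^*)\le e^{R^*}(R-R^*)\le e^R-e^{R^*}. \tag{17}$$

The first inequality holds because either $e^{R^*}=\mu\phi$, or else $e^{R^*}>\mu\phi$ and $R^*=b\le R$. The second is the convexity of the exponential function. Integrating (17) against $\mathrm dh/h^2$ and using (16) and (5), we obtain

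$$\mu\,(R_{ave}-R^*_{ave})\le\Pi(R)-\mathscr P\le0.\qquad∎$$

Lemma 2 determines the capacity region. It remains only to express it in the notation of [1]. For $\lambda\ge0$, let

$$I_\lambda(h)=\frac{e^{-h}+\lambda}{h^2e^{-h}}-\frac1h=\frac{1-h+\lambda e^h}{h^2}, \tag{18}$$

which is strictly decreasing on $(0,1]$. For

$$0\le\alpha\le\alpha_{\max}\triangleq\min\left(\frac{e^{(1-\zeta)C_\epsilon}-1}{h_\epsilon},\ I_0(h_\epsilon)\right), \tag{19}$$

define on $[0,\mathscr P]$ the nonincreasing function

$$s_\alpha(p)=\begin{cases}I_0^{-1}(p)&p<\alpha\\h_\epsilon&\alpha\le p\le I_\lambda(h_\epsilon)\\I_\lambda^{-1}(p)&p>I_\lambda(h_\epsilon)\end{cases}, \tag{20}$$

where $\lambda\ge0$ is selected such that

$$R_{s_\alpha}(h_\epsilon)=\int_\alpha^{\mathscr P}m(p,s_\alpha(p))\,\mathrm dp\ge r,\qquad\text{with equality if }\lambda>0. \tag{21}$$

This rule determines $s_\alpha$. Indeed, $s_\alpha(p)$ is continuous and nondecreasing in $\lambda$, and $m(p,.)$ is strictly increasing. Moreover, for large $\lambda$ the integral equals $C_\epsilon-\log(1+h_\epsilon\alpha)$, which is at least $r$ by (19).

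**Theorem 2** ([1, Theorem 2]) *The hard coverage capacity region is the union, over $0\le\zeta\le1$, of the nonnegative pairs satisfying*

$$R_\epsilon\le\zeta C_\epsilon,\qquad R_{ave}\le\max_{0\le\alpha\le\alpha_{\max}}\int_0^{\mathscr P}\frac{s_\alpha(p)\,e^{-s_\alpha(p)}}{1+p\,s_\alpha(p)}\,\mathrm dp. \tag{22}$$

*In addition, the maximum is attained at $\alpha=I(h_\epsilon)$, where $I$ is the interference function of (14).*

*Proof:* By (11), (12), and (21), all the pairs in (22) are achievable. By Lemma 2, it suffices to check that $R^*=R_{s_\alpha}$ for $\alpha=I(h_\epsilon)$, and that this $\alpha$ satisfies (19).

The profile $R^*$ vanishes near zero and is piecewise smooth, with its only possible jump at $h_\epsilon$. Differentiating (4) gives $\mathrm dR^*=-m(I(h),h)\,\mathrm dI$ on the smooth pieces. As in (9), the jump equals $\int_{I(h_\epsilon)}^{I(h_\epsilon^-)}m(p,h_\epsilon)\,\mathrm dp$. Since $I$ falls from $I(0)=\mathscr P$ to $I(1)=0$, we have $R^*=R_s$, where $s(p)=\min\{h:I(h)\le p\}$ for $p<\mathscr P$.

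To compute $I$, put

$$\lambda=\int_{h_\epsilon}^\infty\left(\frac{e^{R^*(u)}}{\mu}-\phi(u)\right)\frac{\mathrm du}{u^2}\ge0.$$

Call $h$ *active* if $e^{R^*(h)}=\mu\phi(h)$. In each of the intervals $(0,h_\epsilon)$ and $[h_\epsilon,1]$, the active points form a final segment, possibly empty, before which $R^*$ and $I$ are constant. We now use (4) and (15).

- At an active $h\in[h_\epsilon,1]$, the right side of (4) is $\mu e^{-h}$, so $I(h)=I_0(h)$. If there is no such point, then $\alpha=0$. In both cases, $\alpha\le I_0(h_\epsilon)$.
- At an active $h<h_\epsilon$, the right side of (4) is $\mu(e^{-h}+\lambda)$, so $I(h)=I_\lambda(h)$. If there is no such point, then $\mu\phi(h_\epsilon)\le1$, and (4) gives $\mathscr P=I(h_\epsilon^-)\le I_\lambda(h_\epsilon)$. In that case, the last branch of (20) is empty.

Hence, $s$ has the form (20). If $R^*(h_\epsilon)>r$, then $h_\epsilon$ is active and $\lambda=0$, which verifies (21). Finally,

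$$r\le R^*(h_\epsilon)\le\int_\alpha^{\mathscr P}m(p,h_\epsilon)\,\mathrm dp=C_\epsilon-\log(1+h_\epsilon\alpha),$$

which is the remaining bound in (19). ∎

## V. Soft Coverage Constraint

For $0\le\gamma\le\infty$, let $w_\gamma(h)=\frac{e^{-h}+\gamma e^{-Nh}}{1+\gamma}$ and

$$J_\gamma(h)=\frac{e^{-h}(1-h)+\gamma e^{-Nh}(1-Nh)}{h^2\left(e^{-h}+\gamma Ne^{-Nh}\right)}, \tag{23}$$

where the case $\gamma=\infty$ is understood as a limit. The derivative of $w_\gamma(h)m(p,h)$ with respect to $h$ has the sign of $J_\gamma(h)-p$. Therefore, this product has a global maximizer $\sigma_\gamma(p)\in(0,1]$, and $J_\gamma(\sigma_\gamma(p))=p$.

**Theorem 3** *The soft coverage capacity region consists of the nonnegative pairs dominated by (12) with $s=\sigma_\gamma$, for some $0\le\gamma\le\infty$. If the truncation $I^{sc}_\gamma=\min\{\mathscr P,\max\{J_\gamma,0\}\}$ is nonincreasing, the pair indexed by $\gamma$ is*

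$$R_{ave}=\int_0^\infty e^{-u}\frac{u\rho_\gamma(u)\,\mathrm du}{1+uI^{sc}_\gamma(u)},\qquad R_{mul}=\int_0^\infty e^{-Nu}\frac{u\rho_\gamma(u)\,\mathrm du}{1+uI^{sc}_\gamma(u)}, \tag{24}$$

*where $\rho_\gamma=-(I^{sc}_\gamma)'$.*

*Proof:* For $h'>h$, the ratio $m(p,h')/m(p,h)$ is strictly decreasing in $p$. Hence, every choice of maximizers $\sigma_\gamma(p)$ is nonincreasing in $p$, and by (11) it gives an achievable pair $(R_{mul},R_{ave})=(x_\gamma,y_\gamma)$.

Let $(x,y)$ be the pair of any achievable profile. For every grid, (9) gives

$$\int_0^\infty(-w_\gamma')R_G\,\mathrm dh=\sum_{k=1}^K\int_{p_k}^{p_{k-1}}w_\gamma(h_k)m(p,h_k)\,\mathrm dp\le\int_0^{\mathscr P}\max_h\,w_\gamma(h)m(p,h)\,\mathrm dp.$$

Refining the grid, we obtain $x\le x_\infty$ and

$$y+\gamma x\le y_\gamma+\gamma x_\gamma,\qquad0\le\gamma<\infty. \tag{25}$$

As every choice of maximizers is monotone, the maximizer is unique for all but countably many $p$. By compactness of $[0,1]$ and bounded convergence, $(x_\gamma,y_\gamma)$ is thus continuous on $[0,\infty]$. If $x\le x_0$, then $(x_0,y_0)$ dominates $(x,y)$. If $x_0<x<x_\infty$, choose $\gamma$ with $x_\gamma=x$; then (25) gives $y\le y_\gamma$. If $x=x_\infty$, then (25) gives $y\le y_\gamma$ for all finite $\gamma$, so $y\le y_\infty$.

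Finally, if $I^{sc}_\gamma$ is nonincreasing, the nonconstant analytic function $J_\gamma$ takes each value in $(0,\mathscr P)$ exactly once. The substitution $p=J_\gamma(u)$ then turns (12) into (24). ∎

Formula (24) is stated in [1, Theorem 3] without the monotonicity condition, which can fail. For example, take $N=100$, $\gamma=1$, and $\mathscr P=1000$. Then $J_1(0.03)\approx157$ and $J_1(0.04)\approx194$, so the power density $\rho_1$ is negative somewhere between these two gains. The first assertion of Theorem 3 gives the region in such cases as well.

## VI. Conclusion

We have given an elementary derivation of the capacity region of the single-antenna Rayleigh fading multicast network. The chain rule for exchangeable vectors and a telescoping sum show that every code obeys one convex power constraint, which superposition coding meets. Under a hard coverage constraint, the optimum profile is the larger of the coverage floor and a water-filling curve. Under a soft constraint, it is obtained by a pointwise maximization, which remains valid when the stationary interference function is not monotone.
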